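\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title{Feller's upper-lower class test for canonical $U$-statistics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an upper-lower class test for every canonical $U$-statistic, of any order, which obeys the bounded law of the iterated logarithm. The kernel need not be square integrable. The test is a series of tail probabilities of Gaussian chaoses built from truncations of the kernel, and under the analogue of Feller's moment condition the truncation can be omitted. The proof rests on new estimates for the tails and the boundary crossing probabilities of a Gaussian chaos which are uniform in its kernel.
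\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F15, 60G15.

\noindent\textit{Keywords:} canonical $U$-statistics, LIL, upper-lower class test, Gaussian chaos.

\section{Introduction}
Let $X_1,X_2,\ldots$ be i.i.d. random elements of a Polish space $S$ with law $\mu$, let $m\ge2$, and let $h:S^m\to\R$ be symmetric and measurable. Put
$$U_n=U_n(h)=\sum h(X_{i_1},\ldots,X_{i_m}),$$
where the sum runs over all $m$-tuples of distinct indices in $\{1,\ldots,n\}$. We write $Lt=\log(t\vee e)$ and $LLt=L(Lt)$. Kernels are regarded as random variables on $(S^m,\mu^m)$, and $\E_I$ denotes integration over the coordinates in $I\subset[m]=\{1,\ldots,m\}$. An integrable kernel $h$ is \emph{canonical} if $\E_{\{i\}}h=0$ a.e. for each $i$.

The counterpart of the Hartman-Wintner law of the iterated logarithm (LIL) for such kernels is due to Dehling for $m=2$ and to Arcones and Gin\'e in general.\\[.2cm]
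{\bf Theorem A (\cite{Deh,AG})} {\it If $h$ is canonical and $\E h^2<\infty$, then almost surely}
$$\limsup_{n\to\infty}|U_n|/(2nLLn)^{m/2}=\sup\{|\E[h\,u^{\otimes m}]|:\|u\|_2\le1\}.$$
Unlike in the case of sums, square integrability is not necessary for the bounded LIL
\be\label{LIL}
\limsup_{n\to\infty}|U_n|/(nLLn)^{m/2}<\infty\quad\mbox{a.s.},
\ee
as Gin\'e and Zhang \cite{GZ} discovered. The kernels satisfying (\ref{LIL}) were characterized by Gin\'e, Kwapie\'n, Lata\l a and Zinn for $m=2$ and by Adamczak and Lata\l a for all $m$. For a partition $\cJ=\{J_1,\ldots,J_r\}$ of $[m]$ into $|\cJ|=r$ non-empty sets, let
$$\|h\|_{\cJ,t}=\sup\Big\{\E\Big[h\prod_{i=1}^ru_i(x_{J_i})\Big]:\|u_i\|_2\le1,\ \|u_i\|_\infty\le t\Big\},\qquad \|h\|_\cJ=\sup_t\|h\|_{\cJ,t}.$$
{\bf Theorem B (\cite{GKLZ}; \cite{AL}, Theorem 1 and Lemma 7)} {\it Relation (\ref{LIL}) holds if and only if $h$ is canonical and, for every partition $\cJ$,
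\be\label{ALc}
\|h\|_{\cJ,t}=O\big((LLt)^{(m-|\cJ|)/2}\big)\mbox{ as }t\to\infty.
\ee
In this case one also has the Gin\'e-Zhang condition}
\be\label{GZc}
\E(h^2\wedge t)=O\big((LLt)^{m-1}\big)\mbox{ as }t\to\infty.
\ee
For certain kernels of order two with $\E h^2=\infty$ the value of the $\limsup$ was computed in \cite{KLOZ}. We are concerned with a finer question. Call $\{n^{m/2}\phi_n\}$ an upper class sequence for $|U_n|$ if almost surely $|U_n|\le n^{m/2}\phi_n$ eventually, and a lower class sequence if almost surely this inequality fails infinitely often. Even the exact value $\alpha$ of the $\limsup$ in (\ref{LIL}) says nothing about the sequences with $\phi_n\sim\alpha(LLn)^{m/2}$. Which of them are in the upper class?

For sums of real random variables with mean zero and finite variance the answer goes back to Feller \cite{Fe}; see \cite{E89,DE} for the non-symmetric case and the final form of the result. The Kolmogorov-Erd\H os-Petrowski test remains valid if
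\be\label{Fe1}
\E X_1^2I\{|X_1|>t\}=O\big((LLt)^{-1}\big)\mbox{ as }t\to\infty,
\ee
and in general the variance has to be replaced by a truncated variance depending on $n$. Einmahl \cite{Ein} found the corresponding test for sums $S_n$ in $\R^d$, in terms of the eigenvalues of the truncated covariance matrices. Since $|S_n|^2=U_n+\sum_{i\le n}|X_i|^2$ for $h(x,y)=\langle x,y\rangle$, his result can be read as a test for non-negative definite kernels of order two and finite rank. Related work includes the invariance principles for $U$-statistics in \cite{DDP} and the tests for self-similar processes and for Gaussian processes in Hilbert space in \cite{Alb}. We know of no published test which covers all bounded canonical kernels of some order $m\ge3$, or all square integrable ones of order two.

Here we give a test for all kernels satisfying (\ref{LIL}). We follow the plan of \cite{Ein}. The statistic is compared with a Gaussian object built from a truncation which moves with $n$. The tails of this object are estimated \emph{uniformly} in its parameters. The blocks of time on which the parameters change noticeably are so sparse that crude bounds dispose of them. The uniform estimates in \cite{Ein} come from diagonalization and from explicit chi-square densities. Neither is available for $m\ge3$, and if $\E h^2=\infty$ the Gaussian objects do not even stay bounded in probability. Our substitute is Theorem \ref{gauss} below.

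To define the truncation, set for $1\le r\le m$ and $x\in S^r$
$$N_r(x)=\sup\Big\{t\ge0:\int\big(h^2(x,y)\wedge t^m\big)\,\mu^{m-r}(dy)\ge t^r\Big\},$$
so that $N_m=|h|^{2/m}$. For $x\in S^m$ let $s(x)=\max_{\emptyset\ne I\subset[m]}N_{|I|}(x_I)$, and put
\be\label{trunc}
h_t=hI\{s\le t\},\qquad g_t=\pi h_t,\qquad\mbox{where }\pi=\prod_{i=1}^m(1-\E_{\{i\}})
\ee
is the Hoeffding projection. For a symmetric $g\in L^2(\mu^m)$ let $Q(g)$ be the $m$-fold Wiener-It\^o integral of $g$ with respect to a white noise with control measure $\mu$, so that $\E Q(g)^2=m!\|g\|_2^2$. We set $Q_n=Q(g_n)$. If $m=2$, then $Q_n$ is distributed as $\sum_i\lambda_{n,i}(\eta_i^2-1)$, where the $\lambda_{n,i}$ are the eigenvalues of the integral operator with kernel $g_n$ and the $\eta_i$ are independent standard normal variables.

\begin{theo}\label{main}
Assume that $h$ satisfies (\ref{LIL}). Let $\phi_n$ be a non-decreasing sequence with
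\be\label{phi}
\liminf_{n\to\infty}\phi_n/(LLn)^{m/2}>0.
\ee
Then
$$\PP\{U_n\le n^{m/2}\phi_n\mbox{ eventually}\}=1\mbox{ or }=0$$
according as
$$\sum_{n=1}^\infty\frac{LLn}{n}\,\PP\{Q_n>\phi_n\}<\infty\mbox{ or }=\infty.$$
\end{theo}
For $|U_n|$ the restriction (\ref{phi}) disappears.
\begin{cor}\label{two}
Assume that $h$ satisfies (\ref{LIL}) and does not vanish a.e. Then for every non-decreasing sequence $\phi_n>0$,
$$\PP\{|U_n|\le n^{m/2}\phi_n\mbox{ eventually}\}=1\mbox{ or }=0$$
according as
$$\sum_{n=1}^\infty\frac{LLn}{n}\,\PP\{|Q_n|>\phi_n\}<\infty\mbox{ or }=\infty.$$
\end{cor}
If $\E h^2<\infty$, then $Q(h)$ is the limit in distribution of $n^{-m/2}U_n$. Under Feller's condition this limit law alone determines the two classes, whatever the order.
\begin{cor}\label{feller}
Assume that $h$ is canonical and that
\be\label{Fe2}
\E h^2I\{|h|>t\}=O\big((LLt)^{-1}\big)\mbox{ as }t\to\infty.
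\ee
Then Theorem \ref{main} and Corollary \ref{two} hold with $Q(h)$ in place of $Q_n$.

In particular, let $m=2$, let $\lambda>0$ be the norm of the operator with kernel $h$, and let $d_1$ be the larger of the multiplicities of $\lambda$ and $-\lambda$ as eigenvalues. Then for every non-decreasing sequence $\psi_n>0$, the sequence $\lambda n\psi_n^2$ is in the upper or the lower class for $|U_n|$ according as
$$\sum_{n=1}^\infty n^{-1}\psi_n^{d_1}\exp(-\psi_n^2/2)<\infty\mbox{ or }=\infty.$$
\end{cor}
For $h(x,y)=xy$ condition (\ref{Fe2}) is equivalent to (\ref{Fe1}). As recalled in \cite{Ein}, there are variables of variance one for which $\sqrt{2nLLn}$ is in the upper class for $|S_n|$. So the truncation cannot be omitted for all square integrable kernels.

If $\E h^2=\infty$, the series can take a new form. Consider, as in \cite{GZ,KLOZ}, a kernel $h(x,y)=\sum_ie_i(x)e_i(y)$, where the $e_i$ have mean zero and disjoint supports of measure $\delta_i$, on which $|e_i|=\delta_i^{-1/2}$. Suppose that $\nu_n=\#\{i:\delta_i\ge1/n\}$ is of exact order $LLn$. Then the conditions of Theorem B hold. We have $N_1=1/\delta_i$ on the support of $e_i$, so $Q_n+\nu_n$ has a chi-square distribution with $\nu_n$ degrees of freedom. For $\phi_n$ of exact order $LLn$, Stirling's formula turns the series of Theorem \ref{main} into
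$$\sum_n n^{-1}(LLn)^{1/2}(1+\phi_n/\nu_n)^{\nu_n/2}\exp(-\phi_n/2).$$

Some questions are left open. For $m\ge3$ we do not evaluate $\PP\{Q_n>\phi_n\}$ in closed form. We do not treat one-sided boundaries which violate (\ref{phi}); these are of interest for negative definite kernels. One may also ask for a test refining the LIL for Hilbert space valued kernels proved in \cite{AL2}.

Section 2 contains the Gaussian estimates and does not involve $U$-statistics. In Section 3 we prove the two halves of Theorem \ref{main} (subsections 3.1 and 3.2) and the corollaries (subsection 3.3). The passage from $U$-statistics to Gaussian chaoses is Lemma \ref{block}, whose proof is postponed to subsection 3.4.

\section{Some results on Gaussian chaoses}
\subsection{Known bounds}
In this section $c,C$ are positive constants which may change from line to line. They depend only on $m$ and, once it has been introduced, on $\epsilon$.

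Let $W$ be a white noise on $(0,\infty)\times S$ with control measure $dt\otimes\mu$. For a symmetric $g\in L^2(\mu^m)$ let $G_t=G_t(g)$ be the $m$-fold integral of $I_{(0,t]^m}\otimes g$, and take $Q=Q(g)=G_1$. Then $(G_t)$ is a continuous martingale, and $(a^{-m/2}G_{at})_t$ has the same law for all $a>0$. Let $\cP_m$ be the sum of the chaoses of order at most $m$. By hypercontractivity (see \cite{Jan}, Chapters 5 and 6) we have $\|Y\|_4\le3^{m/2}\|Y\|_2$ for $Y\in\cP_m$, and
\begin{align}
\|Q\|_r&\le(2r/p)^{m/2}\|Q\|_p,\quad2\le p\le r,\label{hyp}\\
\PP\{|Q|>x\}&\le C\exp\big(-c(x/\|g\|_2)^{2/m}\big),\quad x>0.\label{crude}
\end{align}
If $\E Y=0$, then $\|Y\|_1=2\E Y^+\le2\|Y\|_2\PP\{Y\ge0\}^{1/2}$. Since $\|Y\|_2\le\|Y\|_1^{1/3}\|Y\|_4^{2/3}$, we get the familiar bound
\be\label{PZ}
\PP\{Y\ge0\}\ge c\quad\mbox{for all centered }Y\in\cP_m.
\ee
It applies to $G_a-G_t$, conditionally on the noise up to time $t\le a$. Decomposing according to the first passage time in a finite set of times, and using continuity, we obtain $\PP\{\sup_{t\le a}G_t>y\}\le C\PP\{G_a>y\}$. Now cover $[1,T]$ by intervals $[ae^{-2\theta/m},a]$. It follows that for $x>0$, $T\ge e$ and $0<\theta\le1/2$,
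\be\label{levy}
\PP\Big\{\sup_{1\le t\le T}t^{-m/2}G_t>x\Big\}\le C\theta^{-1}(\log T)\,\PP\{Q>(1-\theta)x\}.
\ee
We also need Lata\l a's inequality (\cite{Lat}, Theorem 1),
\be\label{lat}
\|Q(g)\|_p\le C\sum_\cJ p^{|\cJ|/2}\|g\|_\cJ,\quad p\ge2.
\ee
It is stated in \cite{Lat} for decoupled forms $\langle g,Z_1\otimes\cdots\otimes Z_m\rangle$ in independent standard normal vectors. Conditioning such a form on $Z_1+\ldots+Z_m$ gives a copy of $m^{-m/2}Q(g)$. So (\ref{lat}) follows by Jensen's inequality and finite-dimensional approximation.

The rotation argument in the next proof goes back to Maurey and Pisier \cite{Pis}. It was used for inequalities of this type in \cite{EI}. We write $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix, and $Z,Z',Z''$ are independent standard normal vectors in $\R^d$.
\begin{lem}\label{markov}
(i) If $f$ is a polynomial of degree at most $m$ on $\R^d$ and $r\ge2$, then
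$$\sqrt r\,\big\||\nabla f(Z)|\big\|_r+r\,\big\||\nabla^2f(Z)|\big\|_r\le C\|f(Z)\|_r.$$
(ii) If $Y\in\cP_m$ is centered and $2\le r\le p$, then $\|Y\|_r\le C\sqrt{r/p}\,\|Y\|_p$.
\end{lem}
\begin{proof}
(i) The function $\theta\mapsto f(Z\cos\theta+Z'\sin\theta)$ is a trigonometric polynomial of degree at most $m$. Its derivative at $0$ is therefore a fixed linear combination of its values at $2m+1$ points. Each of these values is distributed as $f(Z)$, so
$$\|\langle\nabla f(Z),Z'\rangle\|_r\le C\|f(Z)\|_r.$$
Applying this to $z\mapsto\langle\nabla f(z),Z'\rangle$ for fixed $Z'$, we get $\|\langle\nabla^2f(Z)Z',Z''\rangle\|_r\le C\|f(Z)\|_r$. Finally, $\|\langle v,Z'\rangle\|_r\ge c\sqrt r|v|$ for every vector $v$, and hence $\|\langle HZ',Z''\rangle\|_r\ge cr|H|$ for every matrix $H$.

(ii) By approximation we may take $Y=f(Z)$. The Maurey-Pisier inequality \cite{Pis} states that $\|f(Z)-\E f(Z)\|_r\le C\sqrt r\,\||\nabla f(Z)|\|_r$. Bound the last norm by the $L^p$-norm and use (i).
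\end{proof}

\subsection{Bounds which are uniform in the kernel}
Suppose for the moment that $g$ has finite rank, that is, $g\in\cE^{\otimes m}$ for a $d$-dimensional subspace $\cE$ of $L^2(\mu)$. Then $Q=Q(Z)$ for a polynomial $Q$ on $\R^d$ with $\Delta Q-\langle z,\nabla Q\rangle=-mQ$. Integration by parts gives
\be\label{ibp}
m\,\E[Q\Phi]=\E\langle\nabla Q,\nabla\Phi\rangle
\ee
for locally Lipschitz functions $\Phi$ whose gradient grows at most polynomially. As in \cite{NV}, this identity relates the tail of $Q$ to the size of $|\nabla Q|$. We need a lower bound for $|\nabla Q|$ which fails only with a probability far smaller than the tail probabilities under study. The following lemma provides it.

\begin{lem}\label{grad}
For every $0<\epsilon\le1$ there is a $\delta=\delta(m,\epsilon)>0$ with the following property. If $g$ has finite rank, $p\ge2$ and $\|Q\|_p\le p/\epsilon$, then
$$\PP\{|Q|\ge p/2,\ |\nabla Q|^2\le\delta p\}\le e^{-3p}.$$
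\end{lem}
\begin{proof}
Write $H=\nabla^2Q$. By (\ref{hyp}) and Lemma \ref{markov},
\be\label{sizes}
\|Q\|_{4p}\le Cp,\qquad\big\||\nabla Q|\big\|_{4p}\le C\sqrt p,\qquad\big\||H|\big\|_{4p}\le C.
\ee
Let $r=\lceil p\rceil$, $q=\beta r$ and $D=|\nabla Q|^2+\delta p$, where $\beta,\delta\in(0,1)$ will be chosen below. Note that $\nabla D=2H\nabla Q$, so $|\langle\nabla Q,\nabla D\rangle|\le2|H|D$. We apply (\ref{ibp}) with $\Phi=Q^{2r-1}D^{-q}$. Since $m\ge2$, this gives
$$A:=\E[Q^{2r}D^{-q}]\le\E[Q^{2r-2}\,rD\,D^{-q}]+\E[|Q|^{2r-1}\,q|H|\,D^{-q}].$$
For $a,b\ge0$ we have $a^{n-1}b\le(a^n+(4b)^n)/4$. Use this with $(a,b,n)=(Q^2,rD,r)$ in the first term and with $(a,b,n)=(|Q|,q|H|,2r)$ in the second. As $A<\infty$ and $D\ge\delta p$, we find
$$A\le(4r)^r\,\E D^{r-q}+(4q)^{2r}(\delta p)^{-q}\,\E|H|^{2r}\le C_0^r\,p^{2r-q}(1+\beta^{2r}\delta^{-q}).$$
By (\ref{sizes}), $C_0$ depends on $m$ and $\epsilon$ only. On the event in question $Q^{2r}D^{-q}\ge(p/2)^{2r}(2\delta p)^{-q}$, so its probability is at most
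$$(8C_0)^r(\delta^{\beta r}+\beta^{2r}).$$
Choose first $\beta$ with $8C_0\beta^2\le e^{-4}$ and then $\delta$ with $8C_0\delta^\beta\le e^{-4}$.
\end{proof}

We come to the main result of this section. Its first part takes over the role of Theorem 2.1(iii) in \cite{Ein}. Its second part replaces the estimates for pairs of events in the classical proofs of lower class results.

\begin{theo}\label{gauss}
Let $0<\epsilon\le1$. There are constants $p_0$ and $C$, depending only on $m$ and $\epsilon$, such that the following holds for every symmetric $g\in L^2(\mu^m)$, every $p\ge p_0$ and every $x>0$ with $x\ge\epsilon\|Q\|_p$.
\begin{itemize}
\item[(i)] For $0\le y\le p/2$,
$$\PP\{Q>x(1-y/p)\}\le C^{y+1}\big(\PP\{Q>x\}+e^{-3p}\big).$$
\item[(ii)] If $p\le\log T\le p^3$ and $w=\PP\{\sup_{1\le t\le T}t^{-m/2}G_t>x\}$, then
$$C^{-1}p(\log T)\PP\{Q>x\}-e^{-2p}\le w\le Cp(\log T)\PP\{Q>x\}+e^{-2p}.$$
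\item[(iii)] Let $\Pi$ be the orthogonal projection onto $\cE^{\otimes m}$, where $\cE\subset L^2(\mu)$ is a finite-dimensional subspace, and let $Q'=Q(\Pi g)$. If also $x\ge\epsilon\sqrt p\,\|Q-Q'\|_p$, then
$$C^{-1}\PP\{Q'>x\}\le\PP\{Q>x\}\le C\big(\PP\{Q'>x\}+e^{-3p}\big).$$
\end{itemize}
\end{theo}
\begin{proof}
It is enough to prove (i) and (ii) for $g\ne0$ of finite rank. Indeed, if such kernels converge to $g$ in $L^2$, then the chaoses converge in $L^p$, and by Doob's inequality the suprema converge in probability. The inequalities with the constants belonging to $\epsilon/2$ thus pass to the limit at all but countably many levels $x'>x$, and we can let $x'\downarrow x$.

Multiplying $g$ by a constant, we assume throughout that $x=p$, so that $\|Q\|_p\le p/\epsilon$. Put $F(y)=\PP\{Q>y\}$. For $\xi\ge0$ one has $\E[\xi;\xi>e^4\|\xi\|_p]\le e^{-4(p-1)}\|\xi\|_p$. By (\ref{sizes}) there is therefore a $K=K(m,\epsilon)\ge1$ such that for large $p$,
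\be\label{K}
\E[|Q|;|Q|>Kp]\le e^{-3p},\qquad\E[|\nabla Q|^2;|\nabla Q|^2>Kp]\le e^{-3p}.
\ee

(i) Let $p/2\le a<b\le p$ and $b-a\le\delta/(2mK)$. Apply (\ref{ibp}) with $\Phi=(Q-a)^+\wedge(b-a)$. Together with Lemma \ref{grad} and (\ref{K}) this gives
\begin{align*}
\delta p\big(F(a)-F(b)-e^{-3p}\big)&\le\E[|\nabla Q|^2;a<Q\le b]=m\E[Q\Phi]\\
&\le m(b-a)\big(KpF(a)+e^{-3p}\big)\le\frac{\delta p}2\big(F(a)+e^{-3p}\big).
\end{align*}
Hence $F(a)+3e^{-3p}\le2(F(b)+3e^{-3p})$. We get from $p$ to $p-y$ in at most $1+2mKy/\delta$ such steps, which proves (i).

(ii) The upper bound follows from (\ref{levy}) with $\theta=1/p$ and part (i).

For the lower bound, write $G_t=t^{m/2}Q(B_t/\sqrt t)$ with a Brownian motion $B$ in $\R^d$. The process $Z_u=e^{-u}B_{e^{2u}}$ is a stationary Ornstein-Uhlenbeck process with generator $\Delta-\langle z,\nabla\rangle$. Put
$$Y_u=Q(Z_u),\qquad R=\tfrac12\log T,\qquad\tau=\inf\{u\ge0:Y_u>p\},$$
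so that $w\ge\PP\{\tau<R\}$. Let $a=1/K$, and let $f(y)=e^{a(y-p)}$ for $y\le p$ and $f(y)=1+a(y-p)$ for $y>p$. The derivative $f'$ is bounded and Lipschitz. By It\^o's formula, $f(Y_u)-\int_0^u\kappa(Z_v)dv$ is a martingale, where
$$\kappa=-mQf'(Q)+|\nabla Q|^2f''(Q).$$
Consider the function $y\mapsto-myf'(y)+Kpf''(y)$. It is at most $-ap$ for $y>p$ and at most $0$ for $p/2\le y\le p$. For $y<p/2$ it is at most $(m|y|+p)e^{a(y-p)}\le e^{-ap/4}$, if $p$ is large. Since $0\le f''\le1$, we obtain
$$\kappa\le-ap\,I\{Q>p\}+e^{-ap/4}+|\nabla Q|^2I\{|\nabla Q|^2>Kp\}.$$
Now apply optional stopping between $\tau\wedge R$ and $R$. We have $f\ge0$, and $Y_u\le p$ for $u<\tau$. By stationarity and (\ref{K}),
$$apRF(p)\le\E[f(Y_\tau);\tau<R]+Re^{-ap/4}\PP\{\tau<R\}+Re^{-3p}.$$
By continuity of the paths, $f(Y_\tau)\le1+a(Y_0-p)^+$. By (\ref{K}), $a\E(Y_0-p)^+\le pF(p)+e^{-3p}$. As $R\le p^3$, we conclude that for large $p$,
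$$(aR-1)pF(p)\le2w+(R+1)e^{-3p}.$$
Since $R\ge p/2$, the lower bound follows.

(iii) Let $\cA$ be the $\sigma$-field generated by the variables $W(I_{(0,1]}\otimes u)$, $u\in\cE$. Then $Q'=\E[Q|\cA]$. Given $\cA$, the variable $Y=Q-Q'$ is a centered element of $\cP_m$. So the first inequality follows from (\ref{PZ}).

For the second, put $M=e^3\sqrt p/\epsilon$. Since $\|Y\|_p\le\sqrt p/\epsilon$, each of the events $\{|Y|>M\}$ and $\{\E[|Y|^p|\cA]>M^p\}$ has probability at most $e^{-3p}$. Outside the latter event, Lemma \ref{markov}(ii) bounds the conditional $L^r$-norm of $Y$ by $C\sqrt r$ for $2\le r\le p$. There we thus have $\PP\{|Y|\ge y|\cA\}\le Ce^{-cy^2}$ for $0\le y\le M$. Splitting according to the integer part of $|Y|$, we get
$$\PP\{Q>p\}\le2e^{-3p}+C\sum_{0\le y\le M}e^{-cy^2}\PP\{Q'>p-y-1\}.$$
Part (i) applies to $Q'$, because $\|Q'\|_p\le\|Q\|_p$ and $M+1\le p/2$ for large $p$. Since $\sum_ye^{-cy^2}C^y<\infty$, the proof is complete.
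\end{proof}

\section{Remaining Proofs}
From now on $h$ satisfies (\ref{LIL}). By Theorem B it is canonical, and (\ref{ALc}) and (\ref{GZc}) hold. Constants, including those implied by $\lesssim$ and $\asymp$, may now also depend on $h$ and on $\{\phi_n\}$.

We first record how fast the truncated kernels change. For $j\ge0$ let
$$f_j=h_{2^{j+1}}-h_{2^j},\qquad B_{r,j}=\{2^j<N_r\le2^{j+1}\},\qquad a_j=\|f_j\|_2^2+\sum_{r=1}^m2^{jr}\mu^r(B_{r,j}).$$
The $f_j$ have disjoint supports, and
\be\label{supp}
\{f_j\ne0\}\subset\bigcup_{I\ne\emptyset}\{x:x_I\in B_{|I|,j}\}.
\ee
Part (i) of the next lemma is a variant of Lemma 4 in \cite{AL}.
\begin{lem}\label{tr}
(i) We have $s<\infty$ a.e. and $\sum_{j\le J}a_j\lesssim(LJ)^{m-1}$.\\
(ii) For $t\ge1$ we have $\|g_t\|_2^2\lesssim(LLt)^{m-1}$, and $\E_{I^c}g_t^2\le4^mt^{|I|}$ for all non-empty $I\subset[m]$.
\end{lem}
\begin{proof}
(i) Write $v_t(x)=\int(h^2(x,y)\wedge t^m)\mu^{m-r}(dy)$ for $x\in S^r$. This is continuous and non-decreasing in $t$. If $N_r(x)=\infty$, then $v_{2^{j+1}}(x)\ge2^{jr}$ for infinitely many $j$. By (\ref{GZc}), Markov's inequality and the Borel-Cantelli lemma, such $x$ form a null set.

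If $x\in B_{r,j}$ and $j\le J$, then $2^{jr}\le N_r(x)^r\le v_{N_r(x)}(x)\le v_{2^{J+1}}(x)$. For fixed $r$ the sets $B_{r,j}$ are disjoint. Also $h_t^2\le h^2\wedge t^m$. Therefore $\sum_{j\le J}a_j\le(m+1)\E(h^2\wedge2^{m(J+1)})$, and we can use (\ref{GZc}).

(ii) The first claim follows from $\|g_t\|_2^2\le\E(h^2\wedge t^m)$. Let $|I|=r\ge1$. If $N_r(x_I)>t$, then $\E_{I^c}h_t^2=0$. Otherwise $\E_{I^c}h_t^2\le v_{t'}(x_I)<t'^r$ for all $t'>t$. Thus $\E_{I^c}h_t^2\le t^r$, and in particular $\E h_t^2\le t$. By Jensen's inequality, $\E_{I^c}(\E_Jh_t)^2\le\E_{I^c\cup J}h_t^2\le t^r$ for every $J\subset[m]$. It remains to note that $g_t=\sum_J(-1)^{|J|}\E_Jh_t$.
\end{proof}
Since $h=\pi h$ is integrable, it follows that $h-g_{2^i}=\sum_{j\ge i}\pi f_j$, with absolute convergence in $L^1$ and a.e.

Next we divide time into blocks. Put
$$\ell=\ell_k=Lk,\qquad j_k=[k\ell_k^2],\qquad n_k=2^{j_k},\qquad\hat g_k=g_{n_{k-1}},\qquad b_k=\sum_{j_{k-1}\le j<j_{k+2}}a_j.$$
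All statements about $k$ are meant for large $k$. We have $j_{k+1}-j_k\sim\ell^2$. For $n_{k-1}\le n\le n_{k+2}$ we have $LLn\sim\ell$ and
\be\label{window}
\|g_n-\hat g_k\|_2^2\le b_k.
\ee
Lemma \ref{tr}(i) gives $\sum_{k\le K}b_k\lesssim(LK)^{m-1}$. Grouping the terms according to the dyadic interval containing $Lj$, respectively $Lk$, we see that
\be\label{sums}
\sum_ja_j(Lj)^{1/2-m}<\infty,\qquad\sum_kb_k\ell_k^{-m}<\infty.
\ee
From $a_j\lesssim(Lj)^{m-1}$ we also get
\be\label{far}
\sum_{j\ge j_{k+2}}(n_{k+1}/2^j)^{1/2}a_j\lesssim e^{-c\ell^2}.
\ee
The blocks on which the kernel is almost constant are those with $k$ in
$$\N_1=\{k:b_k\le\ell_k^{-2m}\}.$$
By (\ref{sums}), $\sum_{k\notin\N_1}\ell_k^{-3m}<\infty$, and hence
\be\label{bad}
\sum_{k\notin\N_1}\ell_k^3\exp(-c\ell_k^{1/m})<\infty\quad\mbox{for every }c>0.
\ee
Call a function $v$ on $S^m$ \emph{$(D,t)$-regular} if $\E_{I^c}v^2\le D^2t^{|I|}$ for all $I\subset[m]$, including $I=\emptyset$. Such a function is bounded. If $t\ge1$, then $\pi v$ is $(2^mD,t)$-regular, again by Jensen's inequality.

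\begin{lem}\label{good}
Let $k\in\N_1$.\\
(i) If $v$ is $(D,n_{k-1})$-regular, then $|\E[(h-\hat g_k)v]|\lesssim D\ell^{-2m}$.\\
(ii) We have $\|Q(\hat g_k)\|_\ell\lesssim\ell^{m/2}$.
\end{lem}
\begin{proof}
Put $t=n_{k-1}$.

(i) We have $\E[(h-\hat g_k)v]=\sum_{j\ge j_{k-1}}\E[f_j\,\pi v]$. By (\ref{supp}) and the Cauchy-Schwarz inequality,
$$|\E[f_j\,\pi v]|\lesssim\|f_j\|_2\Big(\sum_{r=1}^mD^2t^r\mu^r(B_{r,j})\Big)^{1/2}\le D(t/2^j)^{1/2}a_j.$$
By (\ref{far}) the sum over $j$ is $\lesssim D(b_k+e^{-c\ell^2})$.

(ii) In view of (\ref{lat}) we have to show that $\|\hat g_k\|_\cJ\lesssim\ell^{(m-r)/2}$ for $\cJ=\{J_1,\ldots,J_r\}$. We may assume $\|\hat g_k\|_\cJ\ge2$. Choose $u_1,\ldots,u_r$ of $L^2$-norm one with $\E[\hat g_k\prod u_i]\ge\|\hat g_k\|_\cJ/2\ge1$.

For $i=1,\ldots,r$ in turn, replace $u_i$ by $\E_{J_i^c}[\hat g_k\prod_{l\ne i}u_l]$ divided by its $L^2$-norm. This norm is at least $1$, and the value of $\E[\hat g_k\prod u_i]$ does not decrease. The new functions satisfy $u_i^2\le\E_{J_i^c}\hat g_k^2$. By Lemma \ref{tr}(ii) they are bounded by $t'=2^mt^{m/2}$, and their product is $(2^{m^2},t)$-regular. Part (i) and (\ref{ALc}) now give
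$$\|\hat g_k\|_\cJ/2\le\|h\|_{\cJ,t'}+C\lesssim\ell^{(m-r)/2}.\qedhere$$
\end{proof}

We compare the block maxima $M_k=\max_{n_k\le n\le n_{k+1}}n^{-m/2}U_n$ with their Gaussian counterparts, whose tails are
$$w_k(x)=\PP\Big\{\sup_{n_k\le t\le n_{k+1}}t^{-m/2}G_t(\hat g_k)>x\Big\}.$$
\begin{lem}\label{block}
Let $x_k$ be real numbers with $\liminf x_k/\ell_k^{m/2}>0$.\\
(i) If $\sum_kw_k(x_k-4)<\infty$, then almost surely $M_k\le x_k$ eventually.\\
(ii) If $\sum_kw_k(x_k+4)=\infty$, then almost surely $M_k>x_k$ infinitely often.
\end{lem}
This is proved in subsection \ref{blockproof}. The probabilities $w_k$ can be estimated by Theorem \ref{gauss}. Write $A\approx B$ if $A+k^{-2}\asymp B+k^{-2}$, and note that $k^{-2}=e^{-2\ell}$.
\begin{lem}\label{wk}
Fix $\epsilon>0$. Let $x\ge\epsilon\ell^{m/2}$, $|y|\le4$ and $n_{k-1}\le n\le n_{k+2}$. Then
\be\label{all}
\ell^{-3}w_k(x+y)+\PP\{Q_n>x\}\lesssim\exp(-c\ell^{1/m}).
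\ee
If $k\in\N_1$, we have in addition
\be\label{sharp}
\ell^{-3}w_k(x+y)\approx\PP\{Q(\hat g_k)>x\}\approx\PP\{Q_n>x\}.
\ee
\end{lem}
\begin{proof}
By scaling, $w_k$ is a crossing probability over $[1,T]$ with $\log T\asymp\ell^2$. Since $\|g_n\|_2\lesssim\ell^{(m-1)/2}$, (\ref{all}) follows from (\ref{crude}) and (\ref{levy}).

Next let $f,f'$ be symmetric kernels with $\|Q(f)\|_\ell\lesssim\ell^{m/2}$ and $\|f-f'\|_2\lesssim\ell^{-m}$. We apply Theorem \ref{gauss}(i) with $p=\ell$. As $x\ge\epsilon\ell$, it shows that $\PP\{Q(f)>x+z\}\approx\PP\{Q(f)>x\}$ for $|z|\le5$. By (\ref{crude}), $\PP\{|Q(f)-Q(f')|>1\}\lesssim e^{-c\ell^2}$. Hence
\be\label{perturb}
\PP\{Q(f')>x+y\}\approx\PP\{Q(f)>x\}.
\ee
If $k\in\N_1$, then Lemma \ref{good}(ii) and (\ref{window}) allow us to take $f=\hat g_k$ and $f'=g_n$ or $f'=\hat g_k$. Together with Theorem \ref{gauss}(ii) this gives (\ref{sharp}).
\end{proof}
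Finally, let
$$\sigma_k=\sum_{n_k<n\le n_{k+1}}\frac{LLn}n\,\PP\{Q_n>\phi_n\}.$$
The weights $LLn/n$ in this sum add up to a quantity of exact order $\ell_k^3$.

\subsection{Proof of Theorem \ref{main}: the upper class part}
Assume that $\sum\sigma_k<\infty$ and put $x_k=\phi_{n_k}$. For $n_{k-1}<n\le n_k$ we have $\phi_n\le x_k$. If $k\in\N_1$, (\ref{sharp}) therefore gives
$$\ell^{-3}w_k(x_k-4)\lesssim\PP\{Q_n>\phi_n\}+k^{-2}$$
for all these $n$. Multiplying by $LLn/n$ and summing over $n$, we get $w_k(x_k-4)\lesssim\sigma_{k-1}+\ell^3k^{-2}$. The terms with $k\notin\N_1$ have a finite sum by (\ref{all}) and (\ref{bad}). So $\sum w_k(x_k-4)<\infty$.

By Lemma \ref{block}(i) we have almost surely, for all large $k$ and $n_k\le n\le n_{k+1}$, that $n^{-m/2}U_n\le\phi_{n_k}\le\phi_n$.

\subsection{Proof of Theorem \ref{main}: the lower class part}
Assume that $\sum\sigma_k=\infty$ and put $x_k=\phi_{n_{k+1}}$. By (\ref{all}) and (\ref{bad}) we have $\sum_{k\notin\N_1}\sigma_{k+1}<\infty$, so $\sum_{k\in\N_1}\sigma_{k+1}=\infty$. For $n_{k+1}<n\le n_{k+2}$ we have $\phi_n\ge x_k$, and (\ref{sharp}) gives
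$$\sigma_{k+1}\lesssim w_k(x_k+4)+\ell^3k^{-2},\qquad k\in\N_1.$$
Hence $\sum w_k(x_k+4)=\infty$. By Lemma \ref{block}(ii) there are almost surely infinitely many $k$ for which some $n\in[n_k,n_{k+1}]$ satisfies $n^{-m/2}U_n>\phi_{n_{k+1}}\ge\phi_n$.

\subsection{Proof of Corollaries \ref{two} and \ref{feller}}
{\bf Proof of Corollary \ref{two}.} If (\ref{phi}) holds, apply Theorem \ref{main} to $h$ and $-h$. Suppose that (\ref{phi}) fails. We show that the series diverges and that $n^{m/2}\phi_n$ is in the lower class.

By polarization there is a bounded $u$ with $\|u\|_2=1$ and $\rho=\E[hu^{\otimes m}]\ne0$. Since $g_n\to h$ in $L^1$, we have $\rho_n=\E[g_nu^{\otimes m}]\to\rho$. The conditional expectation of $Q_n$ given $\eta=W(I_{(0,1]}\otimes u)$ is $\rho_nH_m(\eta)$, where $H_m$ is the monic Hermite polynomial. Using (\ref{PZ}) conditionally on $\eta$, we get $\PP\{|Q_n|>x\}\ge c\,\PP\{|\rho_nH_m(\eta)|>x\}$. So there is an $\epsilon>0$ with
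$$\PP\{|Q_n|>\epsilon(LLn)^{m/2}\}\ge(Ln)^{-1/2}\quad\mbox{for large }n.$$
Let $\phi'_n=\phi_n\vee\epsilon(LLn)^{m/2}$. As $\phi_n$ is monotone and (\ref{phi}) fails, there are arbitrarily large $N$ such that $\phi'_n=\epsilon(LLn)^{m/2}$ for $\sqrt N\le n\le N$. These $n$ contribute at least $c(LN)^{1/2}$ to the series for $\phi'_n$. That series thus diverges, and by the case already treated $n^{m/2}\phi'_n$ is in the lower class. Both conclusions carry over to $\phi_n\le\phi'_n$.\\[.2cm]
{\bf Proof of Corollary \ref{feller}.} We have $\E h^2<\infty$, so (\ref{LIL}) holds by Theorem A. If (\ref{phi}) fails, the preceding argument shows that the series of Corollary \ref{two} diverges with $Q(h)$ as well. Assume (\ref{phi}). By (\ref{crude}) and (\ref{bad}), the blocks with $k\notin\N_1$ make a finite contribution to all the series concerned. In view of (\ref{sharp}) it suffices to prove that
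\be\label{goal}
\PP\{Q(h)>x\}\approx\PP\{Q(\hat g_k)>x\},\qquad k\in\N_1,\ x\ge\epsilon\ell^{m/2},
\ee
and to apply this to $h$ and $-h$.

Write $g=\hat g_k$ and $t=n_{k-1}$. We have $\mu^m\{s>t\}\lesssim\sum_{j\ge j_{k-1}}2^{-j}a_j\lesssim\ell^{m-1}/t$. Hence, by (\ref{Fe2}),
\be\label{close}
\|h-g\|_2^2\le\E h^2I\{|h|>t^{1/4}\}+t^{1/2}\mu^m\{s>t\}\lesssim1/\ell.
\ee
Regard $g$ as a Hilbert-Schmidt operator from $L^2(\mu^{m-1})$ to $L^2(\mu)$. Let $e_1,\ldots,e_d\in L^2(\mu)$ be its orthonormal singular vectors with singular values larger than $\ell^{-1/2}$. Let $\cE$ be their span and $\Pi$ the projection onto $\cE^{\otimes m}$.

We have $d\le\ell\|h\|_2^2$, and $|e_i|\le2^m(\ell t)^{1/2}$ by Lemma \ref{tr}(ii). The $d^m$ functions $e_{i_1}\otimes\cdots\otimes e_{i_m}$ are therefore $(C\ell^{m/2},t)$-regular. Lemma \ref{good}(i) gives
$$\|\Pi h-\Pi g\|_2\lesssim d^{m/2}\ell^{m/2}\ell^{-2m}\lesssim\ell^{-m}.$$
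By (\ref{hyp}), the chaoses of $h,g,\Pi h$ and $\Pi g$ all have $L^\ell$-norm $\lesssim\ell^{m/2}$. So (\ref{perturb}) shows that $\PP\{Q(\Pi h)>x\}\approx\PP\{Q(\Pi g)>x\}$.

Let $\cJ_0$ be the partition into singletons. If $u_1,\ldots,u_m$ lie in the unit ball of $L^2(\mu)$ and one of them is orthogonal to $\cE$, then $|\E[g\,u_1\otimes\cdots\otimes u_m]|\le\ell^{-1/2}$. Projecting one coordinate at a time, we get $\|g-\Pi g\|_{\cJ_0}\le m\ell^{-1/2}$. By (\ref{close}) also $\|h-\Pi h\|_{\cJ_0}\lesssim\ell^{-1/2}$. All other partitions have at most $m-1$ elements, and their norms are dominated by the $L^2$-norm. Thus (\ref{lat}) yields
$$\|Q(f)-Q(\Pi f)\|_\ell\lesssim\ell^{(m-1)/2},\qquad f=g,h.$$
By Theorem \ref{gauss}(iii), $\PP\{Q(f)>x\}\approx\PP\{Q(\Pi f)>x\}$ for both kernels. This proves (\ref{goal}).

Now let $m=2$. If $\lambda$ has multiplicity $d\ge0$, then $Q(h)/\lambda$ is the sum of a chi-square variable with $d$ degrees of freedom and an independent variable $Y$ with $\E e^{\theta Y}<\infty$ for some $\theta>1/2$. The same applies to $-Q(h)/\lambda$ and the multiplicity of $-\lambda$. Conditioning on $Y$ we obtain, as in \cite{Zol},
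$$\PP\{|Q(h)|>\lambda\psi^2\}\asymp\psi^{d_1-2}\exp(-\psi^2/2),\qquad\psi\ge\psi_1.$$
It remains to replace the factor $LLn$ in the series by $\psi_n^2$. If $\psi_N^2\le LLN$ for infinitely many $N$, both series diverge, as one sees by summing over $\sqrt N\le n\le N$. The terms with $\psi_n^2\ge3LLn$ have a finite sum in both series. The terms with $LLn<\psi_n^2<3LLn$ are comparable.

\subsection{Proof of Lemma \ref{block}}\label{blockproof}
Step 1 provides three moment inequalities. In Step 2 we replace $h$ by $\hat g_k$, and in Step 3 we replace the sample by Gaussian noise. Step 4 is a Borel-Cantelli argument.\\[.2cm]
\emph{Step 1.} If $F$ is a canonical kernel of order $q$, not necessarily symmetric, then $U_n(F)$ is a martingale. By orthogonality and Doob's inequality,
\be\label{L2}
\E\max_{n\le N}U_n(F)^2\le4q!\,N^q\|F\|_2^2.
\ee
Secondly, we claim that
\be\label{L1}
\E|U_N(\pi f_j)|\lesssim N^{m/2}(N/2^j)^{1/2}a_j,\qquad N\le2^{j+1}.
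\ee
By (\ref{supp}) we can write $f_j=\sum_{I\ne\emptyset}f_{j,I}$ with $|f_{j,I}|\le|f_j|I\{x_I\in B_{r,j}\}$, where $r=|I|$. In $U_N(\pi f_{j,I})$ fix the indices in the positions $I$, which can be done in at most $N^r$ ways. Conditionally on the corresponding observations, the remaining sum is a canonical $U$-statistic of order $m-r$. The norm $F\mapsto\E(\E_{I^c}F^2)^{1/2}$ is not increased by any $\E_{\{i\}}$. So (\ref{L2}) and the Cauchy-Schwarz inequality give
\begin{align*}
\E|U_N(\pi f_{j,I})|&\lesssim N^{(m+r)/2}\,\E(\E_{I^c}f_{j,I}^2)^{1/2}\\
&\le N^{(m+r)/2}\mu^r(B_{r,j})^{1/2}\|f_j\|_2\le N^{m/2}(N/2^j)^{r/2}a_j.
\end{align*}
This proves (\ref{L1}).

Thirdly, let $f,g\in L^2(\mu^m)$ be symmetric and canonical, and let $g$ be $(D,N)$-regular. We claim that for every integer $p\ge1$,
\be\label{prod}
\E\max_{n\le N}U_n(f)^2U_n(g)^{2p}\le C_{m,p}\,N^{m(p+1)}D^{2p}\|f\|_2^2.
\ee
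We use the product formula for $U$-statistics (compare \cite{Maj}). Let $F\in L^2(\mu^q)$ be canonical. We may take it symmetric, since symmetrization preserves $U_n(F)$ and does not increase the norm. Sorting pairs of index tuples by the number $j$ of common indices gives
$$U_n(F)U_n(g)=\sum_{j=0}^{q\wedge m}j!\binom qj\binom mj\,U_n(F_j),\qquad F_j(x,y,z)=F(x,y)g(x,z),\quad x\in S^j.$$
The kernel $F_j$ is canonical in the coordinates of $y$ and $z$. Its Hoeffding decomposition in the coordinates of $x$ is
$$F_j=\sum_{J\subset[j]}F_{j,J},\qquad F_{j,J}=\E_J\prod_{i\in[j]\setminus J}(1-\E_{\{i\}})F_j.$$
Let $|J|=l$. Then $F_{j,J}$ is a canonical kernel in $q'=q+m-j-l$ variables. Its contribution to $U_n(F_j)$ is its $U$-statistic of order $q'$, multiplied by the number of choices for the $l$ remaining indices. That number is at most $N^l$. By the Cauchy-Schwarz inequality $(\E_JF_j)^2\le(\E_JF^2)(\E_Jg^2)$. Integrating first over $z$ and using the regularity of $g$, we get $\|F_{j,J}\|_2^2\le D^2N^{j-l}\|F\|_2^2$. Thus
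$$N^lN^{q'/2}\|F_{j,J}\|_2\le DN^{m/2}\cdot N^{q/2}\|F\|_2.$$
By induction on $p$, the product $U_n(f)U_n(g)^p$ is a sum of boundedly many terms $c_nU_n(F)$. In each of them $F$ is canonical of some order $q\ge0$, the $c_n$ are non-random, and
$$\max_{n\le N}|c_n|\,N^{q/2}\|F\|_2\le C_{m,p}\,D^pN^{m(p+1)/2}\|f\|_2.$$
Now (\ref{prod}) follows from (\ref{L2}).\\[.2cm]
\emph{Step 2.} For $n_k\le n\le n_{k+1}$ put
$$V_{k,n}=n^{-m/2}U_n(\hat g_k),\qquad R_{k,n}=n^{-m/2}U_n-V_{k,n}=\sum_{j\ge j_{k-1}}n^{-m/2}U_n(\pi f_j).$$
We show that for every $\epsilon>0$, almost surely, for all large $k$ and all such $n$,
\begin{align}
&|R_{k,n}|\le3\epsilon\ell^{m/2},\label{Ra}\\
&|R_{k,n}|\le1\quad\mbox{if }|V_{k,n}|\ge\epsilon\ell^{m/2}.\label{Rb}
\end{align}
As in \cite{Fe,E89,DE}, the accurate approximation is claimed only at times when the statistic is large.

We split the block into $O(\ell^2)$ intervals $[2^i,2^{i+1}]$, $j_k\le i<j_{k+1}$. In the next three displays $n$ ranges over one such interval, and Step 1 is used with $N=2^{i+1}$. By Lemma \ref{tr}(ii), both $\hat g_k$ and $g_{2^i}-\hat g_k$ are $(C\ell^{(m-1)/2},N)$-regular.

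To prove (\ref{Ra}), consider first the terms with $j<i$. Apply (\ref{prod}) with $f=g=g_{2^i}-\hat g_k$ and $p=2$. By (\ref{window}),
$$\PP\Big\{\max_nn^{-m/2}|U_n(g_{2^i}-\hat g_k)|>\epsilon\ell^{m/2}\Big\}\lesssim b_k\ell^{2(m-1)-3m}=b_k\ell^{-m-2}.$$
This is summable over $i$ and $k$ by (\ref{sums}). For $j\ge i$ put $\nu=j-i+1$. From (\ref{L2}), and from (\ref{L1}) with Doob's inequality, we get
\begin{align*}
\PP\Big\{\max_nn^{-m/2}|U_n(\pi f_j)|>\epsilon\ell^{m/2}\nu^{-2}\Big\}&\lesssim a_j\nu^4\min\big(\ell^{-m},\,2^{-\nu/2}\ell^{-m/2}\big)\\
&\le a_j\nu^42^{-\nu/(2m)}\ell^{1/2-m}.
\end{align*}
In the last step we took a geometric mean with weights $1-1/m$ and $1/m$. Since $\ell\asymp Li\ge(Lj)/\nu$, the sum over all pairs $i\le j$ is at most a constant times $\sum_ja_j(Lj)^{1/2-m}<\infty$. As $\sum\nu^{-2}<2$, the Borel-Cantelli lemma gives (\ref{Ra}).

We turn to (\ref{Rb}). By (\ref{L1}), (\ref{far}) and Doob's inequality, the probability that the part of $R_{k,n}$ with $j\ge j_{k+2}$ exceeds $1/2$ in modulus somewhere in the block is $\lesssim e^{-c\ell^2}$. This is summable in $k$. The rest of $R_{k,n}$ is $n^{-m/2}U_n(f)$ with $f=g_{n_{k+2}}-\hat g_k$. Apply (\ref{prod}) to this $f$, with $g=\hat g_k$ and $p=m+2$. We obtain
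$$\PP\big\{\exists n:\ n^{-m/2}|U_n(f)|>1/2,\ |V_{k,n}|\ge\epsilon\ell^{m/2}\big\}\lesssim b_k\ell^{(m-1)p-mp}=b_k\ell^{-m-2}.$$
This is again summable over $i$ and $k$, and (\ref{Rb}) follows.\\[.2cm]
\emph{Step 3.} Let $V_k=\max_{n_k\le n\le n_{k+1}}V_{k,n}$. We claim that for all $x\in\R$,
\be\label{lind}
w_k(x+1)-Ce^{-c\ell^2}\le\PP\{V_k>x\}\le w_k(x-1)+Ce^{-c\ell^2}.
\ee
We use Lindeberg's method for multilinear forms, as in \cite{MOO}, together with a smooth version of the maximum, as in \cite{Cha}.

Put $t=n_{k-1}$. If $\cA$ is a finite $\sigma$-field on $S$, then $g=\E[\hat g_k|\cA^{\otimes m}]$ is symmetric and canonical and obeys the bounds of Lemma \ref{tr}(ii). Such kernels approximate $\hat g_k$ in $L^2$. It is thus enough to prove (\ref{lind}) for them, with $3/4$ in place of $1$ and with constants independent of $\cA$. Note that $g\in\cE^{\otimes m}$, where $\cE$ is the space of $\cA$-measurable functions of mean zero.

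Define random linear functionals on $\cE$ by $\xi_i(u)=u(X_i)$ and $\gamma_i(u)=W(I_{(i-1,i]}\otimes u)$, with $W$ independent of the sample. They are centered and have the same covariance. Fix any choice of $\zeta_i\in\{\xi_i,\gamma_i\}$, $i\ge1$. For a Euclidean space $H$ and a symmetric $F\in\cE^{\otimes q}\otimes H$ put
$$Y_n(F)=\sum(\zeta_{i_1}\otimes\cdots\otimes\zeta_{i_q})(F),$$
where the sum is over distinct indices not exceeding $n$. We need the following analogue of an inequality from \cite{GLZ}:
\be\label{four}
\E|Y_N(F)|^4\le C_q\sum_{r=0}^qN^{2q-r}v_r(F),\qquad v_r(F)=\E\big(\E_{\{r+1,\ldots,q\}}|F|^2\big)^2.
\ee
This is trivial for $q=0$. For $q\ge1$, the martingale $Y_n(F)$ has the increments $d_i=q\zeta_i(u_i)$, where $u_i(x)=Y_{i-1}(F(x,\cdot))$. Given the past, $|d_i|^2$ has mean $q^2\int|u_i|^2d\mu$, and $|d_i|^4$ has mean at most $3q^4\int|u_i|^4d\mu$. The Burkholder-Rosenthal inequality in Hilbert space (\cite{Pin}, Theorem 4.1) therefore gives
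$$\E|Y_N(F)|^4\le C_q\max_{i\le N}\Big\{N^2\,\E\Big(\int|u_i|^2d\mu\Big)^2+N\int\E|u_i|^4d\mu\Big\}.$$
In the first term apply the induction hypothesis to $F$, viewed as a kernel of order $q-1$ with values in $\cE\otimes H$. In the second apply it to $F(x,\cdot)$ and note that $\int v_r(F(x,\cdot))\mu(dx)=v_{r+1}(F)$. This proves (\ref{four}).

Let $\Delta_{i,n}$ be the sum of those terms of $Y_n(g)$ which involve $\zeta_i$. It vanishes for $n<i$, and it is a martingale for $n\ge i$. For such $n$ it equals $m\zeta_i(u)$, where $u(x)$ is $Y_n(g(x,\cdot))$ formed without the index $i$. By Lemma \ref{tr}(ii), $v_r(g)\le4^mt^r\|g\|_2^2$ for $r\ge1$. So for $N\ge t$, (\ref{four}) and orthogonality give
$$\E\Delta_{i,N}^4\lesssim N^{2m-2}t\|g\|_2^2,\qquad\E\Delta_{i,N}^2\lesssim N^{m-1}\|g\|_2^2.$$
Hence $\E|\Delta_{i,N}|^3\lesssim N^{3(m-1)/2}t^{1/2}\|g\|_2^2$. Applying Doob's inequality on dyadic intervals, we obtain
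\be\label{third}
\sum_i\E\max_{n_k\le n\le n_{k+1}}n^{-3m/2}|\Delta_{i,n}|^3\lesssim(t/n_k)^{1/2}\|g\|_2^2.
\ee
Let $\chi:\R\to[0,1]$ be a fixed smooth function which is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Put $\beta=4\log n_{k+1}$, and for $y=(y_n)_{n_k\le n\le n_{k+1}}$ let
$$\Phi(y)=\chi\Big(\beta^{-1}\log\sum_ne^{\beta y_n}-x\Big).$$
Then $I\{\max y_n>x+1/2\}\le\Phi(y)\le I\{\max y_n>x\}$. The third derivative of $\Phi$ in a direction $z$ is at most $C\beta^2\max|z_n|^3$ in modulus.

Take $y_n=n^{-m/2}Y_n(g)$ and replace $\xi_i$ by $\gamma_i$, one index at a time. In the $i$-th replacement, expand $\Phi$ around the vector $(n^{-m/2}(Y_n(g)-\Delta_{i,n}))_n$, which does not involve $\zeta_i$. Since $\Delta_{i,n}$ is linear in $\zeta_i$, the terms up to order two have the same expectation for both choices of $\zeta_i$. By (\ref{third}), the total change in $\E\Phi$ is
$$\lesssim\beta^2(n_{k-1}/n_k)^{1/2}\|g\|_2^2\lesssim k^2\ell^{m+3}(n_{k-1}/n_k)^{1/2}\lesssim e^{-c\ell^2}.$$

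If all $\zeta_i=\xi_i$, then $Y_n(g)=U_n(g)$. If all $\zeta_i=\gamma_i$, then $Y_n(g)$ is the part of the integral $G_n=G_n(g)$ in which the $m$ time coordinates lie in distinct intervals $(i-1,i]$. In this case $G_n-Y_n(g)$ is a martingale with second moment $\lesssim n^{m-1}\|g\|_2^2$. Moreover, by Doob's inequality and hypercontractivity,
$$\E\sup_{n\le u\le n+1}|u^{-m/2}G_u-n^{-m/2}G_n|^4\lesssim n^{-2}\|g\|_2^4.$$
Consequently the maximum of $n^{-m/2}Y_n(g)$ over the block differs from the supremum defining $w_k$ by more than $1/4$ only with probability $\lesssim(1+\|g\|_2^4)/n_k$. This completes the proof of (\ref{lind}).\\[.2cm]
\emph{Step 4.} Choose $\epsilon>0$ with $x_k\ge4\epsilon\ell^{m/2}$ for large $k$.

(i) By (\ref{lind}) and the Borel-Cantelli lemma, almost surely $V_k\le x_k-1$ eventually. If $n^{-m/2}U_n>x_k$ for some $n$ in the $k$-th block and $k$ is large, then (\ref{Ra}) gives $V_{k,n}\ge\epsilon\ell^{m/2}$. Then (\ref{Rb}) gives $V_{k,n}>x_k-1$, a contradiction.

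(ii) Define $V'_{k,n}$ and $V'_k$ like $V_{k,n}$ and $V_k$, but sum only over tuples of indices larger than $n_{k-1}$. The martingale $n^{m/2}(V_{k,n}-V'_{k,n})$ has second moment $\lesssim n_{k-1}n^{m-1}\|\hat g_k\|_2^2$. Doob's inequality on dyadic intervals gives
$$\PP\{|V_k-V'_k|>1\}\lesssim\ell^{m-1}n_{k-1}/n_k\lesssim e^{-c\ell^2}.$$
Together with (\ref{lind}) and the hypothesis, this shows that $\sum_k\PP\{V'_k>x_k+2\}=\infty$.

The variable $V'_k$ depends only on the $X_i$ with $n_{k-1}<i\le n_{k+1}$. So the $V'_k$ with even $k$ are independent, and so are those with odd $k$. By the Borel-Cantelli lemma, almost surely $V'_k>x_k+2$ infinitely often, and hence $V_k>x_k+1$ infinitely often. By (\ref{Rb}) it follows that $M_k>x_k$ infinitely often. \qed

\begin{thebibliography}{99}
\bibitem{AL} R. Adamczak and R. Lata\l a, \emph{The LIL for canonical $U$-statistics}, Ann. Probab. \textbf{36} (2008), 1023--1058.
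\bibitem{AL2} R. Adamczak and R. Lata\l a, \emph{The LIL for $U$-statistics in Hilbert spaces}, arXiv:0704.1643.
\bibitem{Alb} J. M. P. Albin, \emph{On the general law of iterated logarithm with application to selfsimilar processes and to Gaussian processes in $\R^n$ and Hilbert space}, Stochastic Process. Appl. \textbf{41} (1992), 1--31.
\bibitem{AG} M. A. Arcones and E. Gin\'e, \emph{On the law of the iterated logarithm for canonical $U$-statistics and processes}, Stochastic Process. Appl. \textbf{58} (1995), 217--245.
\bibitem{Cha} S. Chatterjee, \emph{A simple invariance theorem}, arXiv preprint, 2005.
\bibitem{Deh} H. Dehling, \emph{Complete convergence of triangular arrays and the law of the iterated logarithm for $U$-statistics}, Statist. Probab. Lett. \textbf{7} (1989), 319--321.
\bibitem{DDP} H. Dehling, M. Denker and W. Philipp, \emph{Invariance principles for von Mises and $U$-statistics}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 139--167.
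\bibitem{DE} G. Dierickx and U. Einmahl, \emph{A general Darling-Erd\H os theorem in Euclidean space}, arXiv:1608.04549.
\bibitem{E89} U. Einmahl, \emph{The Darling-Erd\H os theorem for sums of i.i.d. random variables}, Probab. Theory Related Fields \textbf{82} (1989), 241--257.
\bibitem{Ein} U. Einmahl, \emph{Feller's upper-lower class test in Euclidean space}, arXiv preprint, July 2021.
\bibitem{EI} A. Eskenazis and P. Ivanisvili, \emph{Dimension independent Bernstein-Markov inequalities in Gauss space}, J. Approx. Theory \textbf{253} (2020), 105377.
\bibitem{Fe} W. Feller, \emph{The law of the iterated logarithm for identically distributed random variables}, Ann. of Math. \textbf{47} (1946), 631--638.
\bibitem{GKLZ} E. Gin\'e, S. Kwapie\'n, R. Lata\l a and J. Zinn, \emph{The LIL for canonical $U$-statistics of order 2}, Ann. Probab. \textbf{29} (2001), 520--557.
\bibitem{GLZ} E. Gin\'e, R. Lata\l a and J. Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, High Dimensional Probability II, Birkh\"auser, 2000, 13--38.
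\bibitem{GZ} E. Gin\'e and C.-H. Zhang, \emph{On integrability in the LIL for degenerate $U$-statistics}, J. Theoret. Probab. \textbf{9} (1996), 385--412.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{KLOZ} S. Kwapie\'n, R. Lata\l a, K. Oleszkiewicz and J. Zinn, \emph{On the limit set in the law of the iterated logarithm for $U$-statistics of order two}, High Dimensional Probability III, Birkh\"auser, 2003, 111--126.
\bibitem{Lat} R. Lata\l a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. \textbf{34} (2006), 2315--2331.
\bibitem{Maj} P. Major, \emph{On the Estimation of Multiple Random Integrals and $U$-Statistics}, Lecture Notes in Math. 2079, Springer, 2013.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz, \emph{Noise stability of functions with low influences: invariance and optimality}, Ann. of Math. \textbf{171} (2010), 295--341.
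\bibitem{NV} I. Nourdin and F. Viens, \emph{Density formula and concentration inequalities with Malliavin calculus}, Electron. J. Probab. \textbf{14} (2009), 2287--2309.
\bibitem{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.
\bibitem{Pis} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{Zol} V. M. Zolotarev, \emph{Concerning a certain probability problem}, Theory Probab. Appl. \textbf{6} (1961), 201--204.
\end{thebibliography}
\end{document}
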